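\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\counterwithin{algorithm}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}[theorem]

\newcommand{\defeq}{\coloneqq}
\newcommand{\emphd}[1]{\textbf{\textit{#1}}}
\newcommand{\ext}{\mathsf{ext}}
\newcommand{\cC}{\mathcal{C}}

\title{Perfect Matchings in Random Subgraphs of\\ Highly Connected Regular Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Every $d$-regular $d$-edge-connected graph of even order $n$ has a perfect matching.
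If the graph is bipartite, a perfect matching survives when each edge is kept independently with probability $O(\log n/d)$.
We show that this fails for general graphs: keeping each edge with probability $1-n^{-1/4}$ may not be enough, even when the graph is only $d$ edges away from being bipartite.
We also determine what is needed instead.
If every nontrivial odd cut has at least $d+s$ edges, where $0\le s\le d/2$ is even, then the worst-case threshold is $1-n^{-\Theta(1/(s+1))}$ for large $d$ and $n = \Omega(d^3)$.
In particular, it is $\Theta(\log n/s)$ when $s\ge\log n$.
The upper bound comes from encoding the obstructions in Tutte's theorem by runs of a random contraction process.
The construction behind the lower bound also gives, for every large $d$, a $d$-regular $d$-edge-connected multigraph of even order and multiplicity two whose underlying simple graph has no two disjoint perfect matchings.
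Thus Thomassen's conjecture on disjoint perfect matchings, which we do not settle, becomes false if double edges are counted only once.
\end{abstract}

\tableofcontents

\section{Introduction}\label{section:intro}

Multigraphs in this paper are finite and have no loops, and a graph is a multigraph without parallel edges.
We study how robustly a highly connected regular multigraph contains a perfect matching.
Let us first fix some terminology.
Let $G$ be a multigraph with $n$ vertices, where $n$ is even.
For $\varnothing\ne X\subsetneq V(G)$, the \emphd{cut} $\partial X$ is the set of edges with exactly one endpoint in $X$.
The cut is \emphd{odd} if $|X|$ is odd, and \emphd{trivial} if $|X|\in\{1,n-1\}$.
We call $G$ \emphd{$\lambda$-edge-connected} if every cut has at least $\lambda$ edges.

\begin{definition}\label{defn:random}
For $p\in[0,1]$, the \emphd{random subgraph} $G_p$ is the spanning subgraph of $G$ that contains each edge independently with probability $p$.
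\end{definition}

Two classical results describe when $G$ itself has a perfect matching.
The case $d=3$ of the second is Petersen's theorem \cite{Petersen}.

\begin{theorem}[Tutte's Theorem \cite{Tutte}]\label{theo:tutte}
A multigraph $H$ of even order has no perfect matching if and only if there is a set $S\subseteq V(H)$ such that $H-S$ has at least $|S|+2$ components of odd order.
\end{theorem}

\begin{theorem}[B\"abler, Berge; see \cite{LP}]\label{theo:berge}
Every $d$-regular $(d-1)$-edge-connected multigraph of even order has a perfect matching.
\end{theorem}

If $G$ is $d$-regular, then $G_p$ has $n(1-p)^d$ isolated vertices in expectation, so the natural candidate for the perfect matching threshold is $\log n/d$.
Erd\H{o}s and R\'enyi \cite{ER} showed that this is the right answer for complete graphs.
For hypercubes, Bollob\'as \cite{Bollobas} showed that isolated vertices are again the main obstacle.
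For an arbitrary $d$-regular graph, Diskin, Erde, Kang and Krivelevich \cite{DEKK} proved that $p=C/d$ already gives a matching that misses only a small fraction of the vertices.

For perfect matchings in arbitrary host graphs, the bipartite case is the one that is well understood.
Goel, Kapralov and Khanna \cite{GKK1} proved that $p=O(n\log n/d^2)$ suffices for every $d$-regular bipartite graph, and that this is nearly best possible.
Glebov, Luria and Simkin \cite{GLS} refined their examples and proved a hitting time theorem for dense graphs.
All of these examples rely on small cuts.
That they must do so follows from the method of sampling by edge strengths in \cite{GKK2}.
We include a short proof in Appendix~\ref{section:bipartite}.

\begin{proposition}[Bipartite graphs, after \cite{GKK2}]\label{prop:bipartite}
Let $G$ be a regular bipartite $\lambda$-edge-connected multigraph on $n$ vertices.
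If $(1-p)^{\lambda}\le n^{-44}$, then $G_p$ has a perfect matching with probability at least $1-1/n$.
\end{proposition}

So $p=O(\log n/d)$ suffices for a $d$-edge-connected $d$-regular bipartite graph.
High edge-connectivity is also the hypothesis under which Theorem~\ref{theo:berge} dispenses with bipartiteness.
This raises the following question, which to our knowledge has not been answered.
\begin{quote}
\emph{Does $p=O(\log n/d)$ suffice for every $d$-regular $d$-edge-connected graph of even order? If not, how large do the cuts have to be?}
\end{quote}
We answer both parts; see Table~\ref{table:results} for a summary.
The answer to the first is negative in a strong sense.

\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|}
\hline
Reference & $d$-regular host & Probability $p$\\
\hline
\cite{ER} & complete graph & $\Theta(\log n/d)$\\
\cite{GKK1} & bipartite & $O(n\log n/d^2)$\\
\cite{GKK2} & bipartite, $d$-edge-connected & $O(\log n/d)$\\
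\cite{DEKK}$^\star$ & arbitrary & $O(1/d)$\\
this paper & $d$-edge-connected & $1-n^{-\Theta(1)}$\\
this paper & also nontrivial odd cuts $\ge d+s$ & $1-n^{-\Theta(1/(s+1))}$\\
\hline
\end{tabular}
\caption{Probabilities at which $G_p$ has a perfect matching ($\star$ indicates an almost perfect matching). The last two rows are worst-case thresholds for $n=\Omega(d^3)$.}
\label{table:results}
\end{table}

\begin{theorem}[Lower bound on the threshold]\label{theo:lower}
Let $d\ge600$ and $L\ge1$ be integers, and let $s$ be an even integer with $0\le s\le d/2$.
There is a $d$-regular graph $G$ on $n=2d^2(L+1)-2$ vertices with the following properties.
\begin{enumerate}
\item\label{item:lower_cuts} Every nontrivial cut of $G$ has at least $d+s$ edges. In particular, $G$ is $d$-edge-connected.
\item\label{item:lower_bip} Deleting some $d$ edges from $G$ leaves a bipartite graph.
\item\label{item:lower_prob} For every $p$, the probability that $G_p$ has a perfect matching is at most
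\[d\exp\left(-L(1-p)^{s/2+1}\right).\]
\end{enumerate}
\end{theorem}

An odd cut of a $d$-regular multigraph has the same parity as $d$, so it is natural to take $s$ even.
Our second theorem matches the first, and its hypothesis is weaker than property~\ref{item:lower_cuts}.

\begin{theorem}[Upper bound on the threshold]\label{theo:upper}
Let $0\le s\le d$ be integers with $d\ge1$.
Let $G$ be a $d$-regular $(d/2)$-edge-connected multigraph of even order $n$ in which every nontrivial odd cut has at least $d+s$ edges.
If $(1-p)^{s+1}\le n^{-404}$, then $G_p$ has a perfect matching with probability at least $1-1/n$.
\end{theorem}

To compare the two bounds, take $L\ge d$ in Theorem~\ref{theo:lower}.
Then $n\le4L^3$, so $L\ge n^{1/3}/2$.
If $(1-p)^{s+1}\ge n^{-1/4}$, the probability of a perfect matching is at most $n\exp(-n^{1/12}/2)=o(1)$.
The worst-case threshold is therefore $1-n^{-\Theta(1/(s+1))}$.
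For $s\ge\log n$ this is $\Theta(\log n/s)$.
So the bipartite bound $O(\log n/d)$ is recovered exactly when the nontrivial odd cuts exceed $d$ by a constant fraction of $d$.

We next turn to a second notion of robustness, the existence of disjoint perfect matchings.
Rizzi \cite{Rizzi} constructed $d$-regular multigraphs whose odd cuts all have at least $d$ edges and in which any two perfect matchings intersect.
His examples have cuts of size four.
Thomassen \cite{Thomassen} conjectured that for large $d$, every $d$-regular $d$-edge-connected multigraph of even order has two disjoint perfect matchings.
Ma, Mattiolo, Steffen and Wolf \cite{MMSW} bounded the number of disjoint perfect matchings that a given edge-connectivity can guarantee.
Their conjectured bound was recently proved in \cite{MMSWproof}: for even $d\ge4$, one cannot guarantee $d/2$ of them.
Our construction shows that Thomassen's conjecture, if true, is only barely so.

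\begin{theorem}[No two disjoint perfect matchings]\label{theo:packing}
For every $d\ge600$ there is a $d$-regular $d$-edge-connected multigraph $G$ of even order $O(d^4)$ and maximum multiplicity two whose underlying simple graph $G'$ has no two disjoint perfect matchings.
Moreover, $G'$ is $(d-1)$-edge-connected and all of its degrees are $d-1$ or $d$.
\end{theorem}

By Edmonds' description of the perfect matching polytope \cite{Edmonds}, the graph $G'$ has a random perfect matching that contains each edge with probability at most $2/d$.
Hence a fractional packing of $d/2$ perfect matchings and edge-connectivity $d-1$ do not together force two disjoint ones.
We stress that Theorem~\ref{theo:packing} does not disprove Thomassen's conjecture, since two perfect matchings of $G$ may use the two copies of a double edge.

The next subsection outlines the proofs.
In \S\ref{section:prelim} we set up the construction shared by Theorems~\ref{theo:lower} and~\ref{theo:packing}, and in \S\ref{section:lower} we prove Theorem~\ref{theo:lower}.
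The contraction process is described in \S\ref{section:algorithm} and applied in \S\ref{section:upper} to prove Theorem~\ref{theo:upper}.
Theorem~\ref{theo:packing} is proved in \S\ref{section:packing}.

\subsection{Proof Overview}\label{subsection:overview}

\paragraph{Forced chains.}
The examples in \cite{GKK1,GLS} consist of chains of dense bipartite blocks in which consecutive blocks are joined by few edges.
A perfect matching has to traverse a whole chain, and a random subgraph cuts every chain.
We use the same principle, but we must join consecutive blocks by at least $d$ edges.

Suppose that $V(G)=A\sqcup B$ and that no edge has both endpoints in $B$.
Let $Y$ be a set with one more vertex in $A$ than in $B$.
If a perfect matching uses an edge inside $Y\cap A$, it must also use an edge that leaves $Y$ from $B$.
The edges that leave $Y$ from $A$ are of no help with this, however many there are.
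We use those edges to supply the connectivity, and we let only $s/2+1$ edges leave $Y$ from $B$.
Nesting $L$ such sets around one edge gives a chain of $L$ small sets of edges, each of which has to be hit.
Long chains of dependent edges in highly connected graphs were constructed earlier by Lu, Kothari, Feng and Zhang \cite{LKFZ}.
Here we also need regularity, slack in every nontrivial cut, and the property that every perfect matching follows some chain.

\paragraph{Branching chains.}
For Theorem~\ref{theo:packing}, the nested sets form a ternary tree.
The edges that leave a set from $B$ now go to its two siblings.
As a result, a perfect matching that is active in a set is active in at least two of its three children.
As with the recursive majority function, any two perfect matchings are then active at a common leaf.

\paragraph{Counting obstructions.}
An obstruction in Tutte's theorem is witnessed by a set $U$ of edges that are all missing from $G_p$.
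We show that an obstruction can be recovered from a short record attached to a typical run of Karger's contraction process \cite{Karger,KS}.
This bounds the number of obstructions in terms of the number of edges that are inconsistent with them.
The slack $s$ enters only in comparing that number with $|U|$, and the outcome is that there are $n^{O(u/s)}$ obstructions with $|U|=u$.

\paragraph{Optimality.}
Theorems~\ref{theo:lower} and~\ref{theo:upper} determine $-\log(1-p)$ at the worst-case threshold up to an absolute constant factor, when $n=\Omega(d^3)$.
We have not tried to optimize this constant, and we do not determine the threshold for smaller $n$.
The multiplicity in Theorem~\ref{theo:packing} cannot be lowered to one for all large $d$ unless Thomassen's conjecture is false.

\section{Notation and Preliminaries on Blueprints}\label{section:prelim}

For disjoint sets $X,Y\subseteq V(G)$, we write $e(X)$ for the number of edges with both endpoints in $X$, and $e(X,Y)$ for the number of edges between $X$ and $Y$.
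Throughout this section, $d\ge600$ is fixed.

\subsection{Perfect matchings and a bipartition}

Suppose that $V(G)=A\sqcup B$, and let $M$ be a perfect matching of $G$.
For $Y\subseteq V(G)$, let $D_M(Y)$ be the number of edges of $M$ inside $Y\cap A$ minus the number of edges of $M$ inside $Y\cap B$.
Let $a_M(Y)$ be the number of edges of $M$ that join $Y\cap A$ to $V(G)\setminus Y$.
Define $b_M(Y)$ in the same way with $B$ in place of $A$.

\begin{fact}\label{fact:count}
We have $|Y\cap A|-|Y\cap B|=2D_M(Y)+a_M(Y)-b_M(Y)$.
In particular, if $|Y\cap A|=|Y\cap B|+1$, then $b_M(Y)\ge2D_M(Y)-1$.
\end{fact}

\begin{proof}
Give the vertices of $Y\cap A$ weight $1$, those of $Y\cap B$ weight $-1$, and all others weight $0$.
Then add up the weights of the endpoints of the edges in $M$.
\end{proof}

\subsection{Blueprints}

Both of our constructions consist of nearly complete bipartite blocks, joined according to a plan of the following kind.

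\begin{definition}[Blueprints]\label{defn:blueprint}
A \emphd{blueprint} has at least two \emphd{nodes}.
Each node $x$ has two \emphd{sides} $x^A$ and $x^B$, and a number $\mu(x)\in\{0,1,2\}$.
Some pairs of sides belonging to distinct nodes are joined by a \emphd{bundle}, whose \emphd{size} is an integer between $1$ and $2d$.
No pair of sides is joined by more than one bundle.

Let $a(x)$ be $2\mu(x)$ plus the total size of the bundles at $x^A$, and let $b(x)$ be the total size of the bundles at $x^B$.
For $d\le\lambda\le3d/2$, the blueprint is \emphd{$\lambda$-admissible} if the following hold.
\begin{enumerate}[label=\textup{(\texttt{Adm}\arabic*)},leftmargin=*]
\item\label{adm:few} Each side meets at most five bundles, and $x^A$ meets at most four if $\mu(x)>0$.
\item\label{adm:balance} For each node $x$, the number $\delta(x)\defeq(a(x)-b(x))/d$ is an integer, and $|\delta(x)|\le2$.
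\item\label{adm:connected} For every partition of the nodes into two nonempty sets, the bundles between the two sets have total size at least $\lambda$.
\end{enumerate}
\end{definition}

\subsection{Realizing a blueprint}

We will need a standard fact about degree sequences.

\begin{fact}\label{fact:degrees}
Assign nonnegative integers, each at most $c$, to the elements of two disjoint sets $P$ and $Q$.
Suppose that the integers on $P$ and those on $Q$ have the same sum $m>2c^2$.
Then there is a bipartite graph with parts $P$ and $Q$ that has these degrees.
\end{fact}

\begin{proof}
Among the bipartite multigraphs with these degrees, choose one with the most adjacent pairs.
Suppose that $u\in P$ and $v\in Q$ are joined by at least two edges.
At most $2c^2$ edges meet a neighbor of $u$ or a neighbor of $v$.
So there is an edge $u'v'$, with $u'\in P$, such that $u'$ is not adjacent to $v$ and $v'$ is not adjacent to $u$.
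Replacing one copy each of $uv$ and $u'v'$ by $uv'$ and $u'v$ increases the number of adjacent pairs, a contradiction.
\end{proof}

\begin{lemma}[Realization]\label{lemma:realize}
For every $\lambda$-admissible blueprint there is a $d$-regular multigraph $G$ with the following properties.
\begin{enumerate}
\item The vertex set is the disjoint union of \emphd{blocks} $Z_x=A_x\sqcup B_x$, one for each node $x$, where $|A_x|=d+\max\{\delta(x),0\}$ and $|B_x|=d+\max\{-\delta(x),0\}$.
\item Each bundle of size $m$ gives exactly $m$ edges between the two corresponding sets.
Inside $A_x$ there are exactly $\mu(x)$ edges, which we call \emphd{special}, and they all have the same endpoints.
Every remaining edge joins $A_x$ to $B_x$ for some $x$.
Only special edges can be parallel.
\item Every nontrivial cut contains at least $\lambda$ edges that are not special.
\end{enumerate}
\end{lemma}

\begin{proof}
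In each of the sets $A_x$ and $B_x$, label $d$ of the vertices by the residues modulo $d$.
Realize a bundle of size $m$ by the first $m$ of the $2d$ pairs
\[(0,0),\ (1,1),\ \ldots,\ (d-1,d-1),\ (0,1),\ (1,2),\ \ldots,\ (d-1,0).\]
Then add the special edges.
Let $\ext(v)$ be the current degree of a vertex $v$.
Each bundle contributes at most $2$ to it, so $\ext(v)\le10$ by~\ref{adm:few}.

For each node $x$, we now join $A_x$ to $B_x$ by all pairs except those of a bipartite graph $H_x$.
To make $G$ regular of degree $d$, we need $H_x$ to have degree $\ext(v)+|B_x|-d$ at $v\in A_x$ and degree $\ext(v)+|A_x|-d$ at $v\in B_x$.
These numbers lie between $0$ and $12$.
Their sums over $A_x$ and $B_x$ are
\[a(x)+|A_x|(|B_x|-d)\qquad\text{and}\qquad b(x)+|B_x|(|A_x|-d).\]
The two sums are equal, because $a(x)-b(x)=d\,\delta(x)=d(|A_x|-|B_x|)$.
By~\ref{adm:connected}, their common value is at least $(a(x)+b(x))/2\ge d/2>2\cdot12^2$.
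So $H_x$ exists by Fact~\ref{fact:degrees}.

It remains to bound a nontrivial cut $\partial X$.
Let
\[j_x\defeq\min\{|Z_x\cap X|,\,|Z_x\setminus X|\}\le d+1.\]
Suppose that the set attaining this minimum has $i$ vertices in $A_x$ and $i'$ vertices in $B_x$.
Then the number of edges of $\partial X$ that join $A_x$ to $B_x$ is at least
\[i(|B_x|-i')+i'(|A_x|-i)-12j_x\ \ge\ j_x\left(d-\frac{j_x}{2}-12\right).\]
The right-hand side is at least $d-13$ when $j_x=1$.
By concavity, it is at least $2d-26$ when $2\le j_x\le d+1$.
There are three cases.
\begin{enumerate}[label=\textup{(\textbf{Case\arabic*})},leftmargin=*]
\item $\sum_xj_x\ge2$.
Then $\partial X$ has at least $2d-26\ge3d/2\ge\lambda$ edges that are not special.
\item $\sum_xj_x=0$.
Then $X$ is a union of blocks, and~\ref{adm:connected} applies.
\item $\sum_xj_x=1$.
Then $X$ differs from a union of blocks $X'$ in a single vertex $v$.
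As the cut is nontrivial, $\varnothing\ne X'\ne V(G)$.
At most $10$ edges of $\partial X'$ meet $v$, and the others lie in $\partial X$.
Together with the edges inside the block of $v$, this gives at least $(\lambda-10)+(d-13)\ge\lambda$ edges that are not special.\qedhere
\end{enumerate}
\end{proof}

Given such a realization, we put $A\defeq\bigcup_xA_x$ and $B\defeq\bigcup_xB_x$.
The nodes of our blueprints will form a rooted tree.
We write $Y_x$ for the union of the blocks of $x$ and all of its descendants, and $c(x)$ for the number of children of $x$.
In both constructions we will check that
\begin{equation}\label{eq:delta}
\delta(x)=\begin{cases}2-c(x)&\text{if $x$ is the root,}\\ 1-c(x)&\text{otherwise.}\end{cases}
\end{equation}
Summing \eqref{eq:delta} over a subtree gives
\begin{equation}\label{eq:imbalance}
|A|-|B|=2,\qquad\text{and}\qquad|Y_x\cap A|-|Y_x\cap B|=1\quad\text{if $x$ is not the root.}
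\end{equation}
In particular, $G$ has even order.

\section{Proof of Theorem~\ref{theo:lower}}\label{section:lower}

We first describe the blueprint.
Take a rooted tree with $d$ leaves in which each of the other $d-1$ nodes has exactly two children.
Replace every leaf by a downward path of $L$ nodes, which we call a \emphd{chain}.
The last node of each chain is a leaf of the new tree.
Let $j(x)$ be the number of leaves that are equal to or below $x$, and let $\sigma\defeq s/2$.

Set $\mu(x)\defeq1$ if $x$ is a leaf, and $\mu(x)\defeq0$ otherwise.
Join each node $y$ other than the root to its parent $x$ by two bundles:
\begin{itemize}
\item a bundle of size $d-j(y)+\sigma$ between $y^A$ and $x^B$;
\item a bundle of size $j(y)+\sigma$ between $y^B$ and $x^A$.
\end{itemize}
Both sizes lie between $1$ and $2d$, since $1\le j(y)\le d-1$.

\begin{lemma}\label{lemma:chain_admissible}
This blueprint is $(d+s)$-admissible and satisfies \eqref{eq:delta}.
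\end{lemma}

\begin{proof}
Each side meets at most three bundles, so~\ref{adm:few} holds.
The two bundles along any edge of the tree have total size $d+s$, so~\ref{adm:connected} holds.

The two bundles between $y$ and its parent $x$ contribute $d-2j(y)$ to $a(y)-b(y)$, and $2j(y)-d$ to $a(x)-b(x)$.
At a leaf $x$, this gives $a(x)-b(x)=(d-2)+2=d$.
At any other node $x$, the children contribute $2j(x)-c(x)d$ in total.
This equals $(2-c(x))d$ if $x$ is the root, where $j(x)=d$.
Otherwise, we add $d-2j(x)$ and obtain $(1-c(x))d$.
This proves \eqref{eq:delta}, and with it~\ref{adm:balance}.
\end{proof}

Let $G$ be given by Lemma~\ref{lemma:realize}.
It has no parallel edges, and it satisfies property~\ref{item:lower_cuts}.
The $d$ special edges are the only edges that do not join $A$ to $B$, which gives property~\ref{item:lower_bip}.
There are $d-1+dL$ nodes.
Exactly $2d-2$ of them have $|\delta(x)|=1$, and the rest have $\delta(x)=0$.
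Hence
\[n=2d(d-1+dL)+2d-2=2d^2(L+1)-2.\]

For a node $y$ on a chain, let $T_y$ be the set of edges that join $B_y$ to the block of the parent of $y$.
These sets are pairwise disjoint, and each has $\sigma+1$ edges.

\begin{lemma}\label{lemma:forced}
For every perfect matching $M$ of $G$, there is a chain such that $M$ contains the special edge at its leaf and meets $T_y$ for every node $y$ on the chain.
\end{lemma}

\begin{proof}
By \eqref{eq:imbalance} and Fact~\ref{fact:count}, we have $D_M(V(G))=1$.
No edge lies inside $B$, so $M$ contains exactly one special edge.
Consider the chain whose leaf carries this edge, and let $y$ be a node on it.
Then $D_M(Y_y)=1$, and Fact~\ref{fact:count} gives $b_M(Y_y)\ge1$.
The edges that join $Y_y\cap B$ to $V(G)\setminus Y_y$ are precisely those in $T_y$.
\end{proof}

The events $T_y\cap E(G_p)\ne\varnothing$ are independent, and each has probability $1-(1-p)^{\sigma+1}$.
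By Lemma~\ref{lemma:forced} and a union bound over the $d$ chains,
\[\Pr[G_p\text{ has a perfect matching}]\le d\left(1-(1-p)^{\sigma+1}\right)^L\le d\exp\left(-L(1-p)^{\sigma+1}\right).\]
This is property~\ref{item:lower_prob}, and Theorem~\ref{theo:lower} is proved.

\medskip

The same graphs rule out the usual route to robustness through spread measures \cite{FKNP}.
A random perfect matching $M$ is \emphd{$\rho$-spread} if $\Pr[T\subseteq M]\le\rho^{|T|}$ for every set $T$ of edges.

\begin{corollary}[to Lemma~\ref{lemma:forced}]\label{corl:spread}
For all $d\ge600$ and $\rho<1$, there is a $d$-regular $d$-edge-connected graph of even order with no $\rho$-spread random perfect matching.
\end{corollary}

\begin{proof}
Take $s=0$.
Each $T_y$ is then a single edge, so every perfect matching contains one of $d$ fixed sets of $L+1$ edges.
A $\rho$-spread random perfect matching would give $d\rho^{L+1}\ge1$, which is false for large $L$.
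\end{proof}

\section{The Pattern Contraction Algorithm}\label{section:algorithm}

This section provides the counting tool for Theorem~\ref{theo:upper}.
It adapts Karger's proof \cite{Karger,KS} that a graph has few small cuts to the structures that arise in Tutte's theorem.
We fix a $\lambda$-edge-connected multigraph $G$ on $n\ge2$ vertices, where $\lambda>0$.

\subsection{Algorithm Overview}

\begin{definition}[Patterns]\label{defn:pattern}
A \emphd{pattern} is a triple $\pi=(S,A,\cC)$, where $S$ and $A$ are disjoint subsets of $V(G)$ and $\cC$ is a partition of $V(G)\setminus(S\cup A)$ into nonempty sets.
An edge is \emphd{consistent} with $\pi$ if it joins $S$ to $A$, or if both of its endpoints lie in one member of $\cC$.
We write $F(\pi)$ for the set of edges that are not consistent with $\pi$.
\end{definition}

A pattern can be propagated along consistent edges.
The algorithm therefore grows a random spanning forest, hoping that all of its edges are consistent.
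It then guesses a \emphd{record}, which consists of one label for each tree, and propagates the labels.
We assume that $V(G)$ is ordered, and we root each tree at its first vertex.

\begin{algorithm}[h]\small
\caption{Pattern Contraction}\label{alg:contract}
\begin{flushleft}
\textbf{Input}: The multigraph $G$ and an integer $\alpha\ge1$.\\
\textbf{Output}: A pattern.
\end{flushleft}
\begin{algorithmic}[1]
\State Let $\Phi$ be the spanning forest of $G$ with no edges.
\While{$\Phi$ has more than $2\alpha$ trees}
\State Add to $\Phi$ a uniformly random edge among those joining two different trees.\label{step:edge}
\EndWhile
\State Let $k$ be the number of trees, and give each an independent uniform label in $\{\mathsf{S},\mathsf{A},1,\ldots,k\}$.\label{step:record}
\State In each tree labeled $\mathsf{S}$, put the vertices of even depth in $S$ and the others in $A$.
\State In each tree labeled $\mathsf{A}$, put the vertices of even depth in $A$ and the others in $S$.
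\State For each integer label that is used, put the union of the trees with that label in $\cC$.
\State \Return $(S,A,\cC)$
\end{algorithmic}
\end{algorithm}

\subsection{Proof of Correctness}

\begin{lemma}\label{lemma:decode}
Suppose that every edge of the final forest $\Phi$ is consistent with a pattern $\pi$.
Then some record at step~\ref{step:record} makes Algorithm~\ref{alg:contract} output $\pi$.
\end{lemma}

\begin{proof}
Let $\pi=(S,A,\cC)$.
If the root of a tree lies in a member of $\cC$, then so does the whole tree.
If the root lies in $S\cup A$, then the tree alternates between $S$ and $A$.
Hence every member of $\cC$ is a union of trees, and $|\cC|\le k$.
Number the members of $\cC$, and label each tree by the class of its root.
\end{proof}

\subsection{Analysis of the Algorithm}

\begin{theorem}\label{theo:count}
For every integer $\alpha\ge1$, there are at most $n^{5\alpha}$ patterns $\pi$ with $|F(\pi)|\le\alpha\lambda/2$.
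\end{theorem}

\begin{proof}
Fix such a pattern $\pi$.
When $\Phi$ has $j\ge2$ trees, at least $j\lambda/2$ edges join different trees.
So step~\ref{step:edge} picks an edge of $F(\pi)$ with probability at most $\alpha/j$.
If $n>2\alpha$, the probability that it never does is at least
\[\prod_{j=2\alpha+1}^{n}\left(1-\frac{\alpha}{j}\right)=\binom{2\alpha}{\alpha}\Big/\binom{n}{\alpha}\ge n^{-\alpha}.\]
If $n\le2\alpha$, then no edge is picked at all.
In both cases $k\le\min\{2\alpha,n\}$, so the number of records is $(k+2)^k\le n^{4\alpha}$.
By Lemma~\ref{lemma:decode}, the algorithm outputs $\pi$ with probability at least $n^{-5\alpha}$.
These events are disjoint for distinct patterns, and the bound follows.
\end{proof}

\section{Proof of Theorem~\ref{theo:upper}}\label{section:upper}

Let $G$, $d$ and $s$ be as in Theorem~\ref{theo:upper}, and let $q\defeq1-p$.
The \emphd{parts} of a pattern $\pi=(S,A,\cC)$ are the members of $\cC$ together with the singletons $\{v\}$ for $v\in A$.
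They partition $V(G)\setminus S$.
Let $U(\pi)$ be the set of edges of $G$ that join two different parts.

\begin{lemma}\label{lemma:obstruction}
Let $H$ be a spanning subgraph of $G$ with no perfect matching.
Then there is a pattern $\pi$ with $U(\pi)\cap E(H)=\varnothing$ and $|U(\pi)|\ge d$.
If $s\ge1$ and $H$ has no isolated vertex, then also
\[|F(\pi)|\le\frac{5d}{s}\,|U(\pi)|.\]
\end{lemma}

\begin{proof}
Let $S$ be given by Theorem~\ref{theo:tutte}.
Take the odd components of $H-S$, and add all the even components to one of them.
This partitions $V(G)\setminus S$ into $t\ge|S|+2$ sets of odd size, with no edge of $H$ between two of them.
Let $A$ be the union of the sets of size one, and let $\cC$ consist of the other sets.
Put $\pi\defeq(S,A,\cC)$ and $U\defeq U(\pi)$.
Then $U\cap E(H)=\varnothing$.

Summing $|\partial P|$ over all parts $P$ counts each edge of $U$ twice, and each of the $d|S|-2e(S)$ edges leaving $S$ once.
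Therefore,
\begin{equation}\label{eq:identity}
2|U|=d\,(t-|S|)+\sum_{C\in\cC}\bigl(|\partial C|-d\bigr)+2e(S).
\end{equation}
Every odd cut of $G$ has at least $d$ edges, so all terms on the right are nonnegative.
As $t-|S|\ge2$, we get $|U|\ge d$.

Now suppose that $s\ge1$ and that $H$ has no isolated vertex.
Let $C\in\cC$, so that $|C|\ge3$.
If $|C|=n-1$, then the remaining vertex would be the only other part and $S$ would be empty, so that vertex would be isolated in $H$.
Thus $\partial C$ is a nontrivial odd cut, and $|\partial C|\ge d+s$.
Since $s\le d$, it follows that
\[|\partial C|\le\frac{2d}{s}\bigl(|\partial C|-d\bigr).\]
An edge of $F(\pi)$ lies inside $A$, lies inside $S$, or leaves a member of $\cC$.
The edges inside $A$ belong to $U$.
Using \eqref{eq:identity}, we conclude that
\begin{align*}
|F(\pi)|&\le|U|+e(S)+\sum_{C\in\cC}|\partial C|\\
&\le|U|+\frac{2d}{s}\left(2e(S)+\sum_{C\in\cC}\bigl(|\partial C|-d\bigr)\right)\\
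&\le|U|+\frac{4d}{s}|U|\ \le\ \frac{5d}{s}|U|.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:upper}]
First suppose that $s=0$.
Lemma~\ref{lemma:obstruction} with $H=G$ shows that $G$ has a perfect matching.
A fixed perfect matching lies in $G_p$ with probability at least $1-nq\ge1-1/n$.

Now let $s\ge1$.
Then $q^s\le q^{(s+1)/2}\le n^{-202}$.
For an integer $i\ge1$, let $\Pi_i$ be the set of patterns $\pi$ such that
\[is\le|U(\pi)|<(i+1)s\qquad\text{and}\qquad|F(\pi)|\le\frac{5d}{s}|U(\pi)|.\]
Every $\pi\in\Pi_i$ has $|F(\pi)|\le10di$.
Theorem~\ref{theo:count} with $\lambda=d/2$ and $\alpha=40i$ gives $|\Pi_i|\le n^{200i}$.

Suppose that $G_p$ has no perfect matching.
By Lemma~\ref{lemma:obstruction} and the fact that $d\ge s$, either $G_p$ has an isolated vertex, or it contains no edge of $U(\pi)$ for some $\pi\in\bigcup_{i\ge1}\Pi_i$.
The probability of this is at most
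\[nq^d+\sum_{i\ge1}n^{200i}q^{is}\ \le\ n^{-201}+\sum_{i\ge1}n^{-2i}\ \le\ \frac1n.\qedhere\]
\end{proof}

\section{Proof of Theorem~\ref{theo:packing}}\label{section:packing}

We build the tree of the blueprint from the top down, assigning each node $x$ an integer \emphd{weight} $w(x)\ge2$.
The root has weight $d$.
A node of weight $2$ is a leaf.

A node $x$ with $w(x)\ge3$ has three children $y_1,y_2,y_3$.
Write $w(x)=t_1+t_2+t_3$ with positive integers $t_i$ that differ by at most one, and set $w(y_i)\defeq w(x)-t_i$.
Then $2\le w(y_i)<w(x)$, so the process terminates.
We add the following bundles:
\begin{itemize}
\item for each $i$, a bundle of size $d-w(y_i)$ between $y_i^A$ and $x^B$;
\item for $\{i,j,k\}=\{1,2,3\}$, a \emphd{sibling bundle} of size $t_k$ between $y_i^B$ and $y_j^B$.
\end{itemize}
The two sibling bundles at $y_i$ have total size $w(y_i)$.
Finally, set $\mu(x)\defeq2$ if $x$ is a leaf, and $\mu(x)\defeq0$ otherwise.

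\begin{lemma}\label{lemma:majority_admissible}
This blueprint is $d$-admissible, satisfies \eqref{eq:delta}, and has $O(d^3)$ nodes.
\end{lemma}

\begin{proof}
Each side $x^A$ meets at most one bundle and each side $x^B$ meets at most five, so~\ref{adm:few} holds.

If $x$ is not a leaf, the bundles from its children have total size $\sum_i(d-w(y_i))=3d-2w(x)$.
The values of $a(x)$ and $b(x)$ are therefore as follows.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
Node $x$ & $a(x)$ & $b(x)$ & $\delta(x)$\\
\hline
root & $0$ & $3d-2d$ & $-1$\\
leaf & $(d-2)+4$ & $2$ & $1$\\
other & $d-w(x)$ & $w(x)+3d-2w(x)$ & $-2$\\
\hline
\end{tabular}
\end{center}
This proves \eqref{eq:delta} and~\ref{adm:balance}.

For~\ref{adm:connected}, note that any partition of the nodes into two nonempty sets splits some family $\{x,y_1,y_2,y_3\}$.
We count only the bundles within this family.
Consider the set of children that are separated from $x$.
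\begin{itemize}
\item If it is $\{y_i\}$, the bundles leaving it have total size $d$.
\item If it is $\{y_i,y_j\}$, they have total size $2d-2t_k\ge d$, since $t_k\le\lceil d/3\rceil\le d/2$.
\item If it is $\{y_1,y_2,y_3\}$, they have total size $3d-2w(x)\ge d$.
\end{itemize}

Lastly, $w(y_i)\le\lceil2w(x)/3\rceil$ gives $w(y_i)-2\le\frac23(w(x)-2)$.
So the tree has height at most $\log_{3/2}d+1$, and it has $O(d^{\log_{3/2}3})=O(d^3)$ nodes.
\end{proof}

Let $G$ be given by Lemma~\ref{lemma:realize}, and let $G'$ be its underlying simple graph.
Then $G$ is $d$-regular and has even order $O(d^4)$.
Its only parallel edges are the double edges at the leaves, and these are pairwise vertex-disjoint.
So every degree in $G'$ is $d-1$ or $d$.
Every nontrivial cut has at least $d$ edges that are not special.
Hence $G$ is $d$-edge-connected and $G'$ is $(d-1)$-edge-connected.

We say that a perfect matching $M$ of $G$ is \emphd{active} at a node $x$ if $D_M(Y_x)\ge1$.

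\begin{lemma}\label{lemma:majority}
Every perfect matching $M$ of $G$ is active at the root.
If $M$ is active at a node $x$ that is not a leaf, then it is active at two or more children of $x$.
\end{lemma}

\begin{proof}
The first statement follows from \eqref{eq:imbalance} and Fact~\ref{fact:count}.

For the second, let $y_1,y_2,y_3$ be the children of $x$, and put $D_i\defeq D_M(Y_{y_i})$.
Let $\tau$ be the number of edges of $M$ in the three sibling bundles between these children.
Consider an edge inside $Y_x$ that does not join $A$ to $B$.
Either it lies inside some $Y_{y_i}$, or it belongs to one of these three bundles and so lies inside $B$.
Therefore,
\[D_1+D_2+D_3-\tau=D_M(Y_x)\ge1.\]
Every edge that joins $Y_{y_i}\cap B$ to $V(G)\setminus Y_{y_i}$ belongs to one of the three bundles, so $\sum_ib_M(Y_{y_i})=2\tau$.
Let $J\defeq\{i:D_i\ge1\}$.
By \eqref{eq:imbalance} and Fact~\ref{fact:count},
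\[2\tau\ \ge\ \sum_{i\in J}(2D_i-1)\ \ge\ 2(D_1+D_2+D_3)-|J|\ \ge\ 2\tau+2-|J|.\]
Thus $|J|\ge2$.
\end{proof}

Now let $M$ and $M'$ be perfect matchings of $G'$, which we regard as perfect matchings of $G$.
Both are active at the root.
If both are active at a node that is not a leaf, then by Lemma~\ref{lemma:majority} both are active at one of its three children.
So both are active at some leaf $x$.
The only edges inside $Y_x\cap A$ are the two special edges at $x$, and they correspond to a single edge of $G'$.
This edge lies in both $M$ and $M'$, which proves Theorem~\ref{theo:packing}.

\appendix

\section{Proof of Proposition~\ref{prop:bipartite}}\label{section:bipartite}

Let $d$ be the degree of $G$, and suppose that $G_p$ has no perfect matching.
By Hall's theorem, there is a set $A$ in one class of the bipartition whose neighborhood $S$ in $G_p$ satisfies $|S|<|A|$.
The set $R\defeq V(G)\setminus(A\cup S)$ is nonempty.
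Consider the pattern $\pi\defeq(S,A,\{R\})$.

No edge lies inside $A$ or inside $S$.
So $F(\pi)=\partial R$, which has at least $\lambda$ edges, and $U(\pi)$ is the set of edges between $A$ and $R$.
None of the latter lies in $G_p$.
Moreover,
\[e(A,R)-e(S,R)=d\,(|A|-|S|)>0,\]
and hence $|U(\pi)|\ge|F(\pi)|/2$.

For an integer $i\ge1$, Theorem~\ref{theo:count} with $\alpha=4i$ shows that at most $n^{20i}$ patterns satisfy $i\lambda\le|F(\pi)|<(i+1)\lambda$.
The probability that $G_p$ has no perfect matching is therefore at most
\[\sum_{i\ge1}n^{20i}(1-p)^{i\lambda/2}\ \le\ \sum_{i\ge1}n^{-2i}\ \le\ \frac1n.\]

\end{document}
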